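\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cT}{\mathcal T}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\BU}{B\mathrm U}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Hom}{Hom}
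\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Integral projective Euler operations]{Projective Euler operations over the integers\\ and over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upmeier constructed the projective Euler operation of a principal $\BU(1)$-bundle, oriented in twisted K-theory, in rational cohomology. We prove that it exists, has the same properties, and is unique over every commutative ring. It is induced by a map of Thom spectra that already satisfies the duality and composition laws, so it also exists in every complex oriented theory. We classify all base-linear pushforward operations over $\Z$ and $\Z/n$.

As an application, Joyce's Lie bracket on the homology of a rigidified moduli space is defined with arbitrary coefficients, and has versions in K-homology and complex bordism.
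\end{abstract}

\maketitle

\section{Introduction}

Scalar automorphisms make $G=\BU(1)$ act on the moduli stack $M$ of objects in a $\CC$-linear category. Virtual classes lie in the homology of $M/G$, and the wall-crossing formulas of Joyce \cite{J1,J2} compare them by means of a Lie bracket on $H_*(M/G;\Q)$. The bracket rests on a wrong-way map for principal $G$-bundles. Its existence was conjectured in \cite[Question~2.41]{J1} and proved, with rational coefficients, by Upmeier \cite[Theorem~1.1]{U1}. The purpose of this paper is to remove the restriction on the coefficients.

Let $\pi\colon P\to B$ be a principal $G$-bundle, with action $\ell_P$ and characteristic class $\eta_P\in H^3(B;\Z)$. An \emph{orientation} is a class $\theta\in K_P(B)$ in twisted K-theory, that is, a homotopy class of $G$-maps $P\to\BU\times\Z$. We assume that it has constant rank $r$, and write $\tilde\theta\in K(P)$ for the underlying class. Let $L\to G$ be the universal line bundle and $z=c_1(L)$. If $P=G\times B$, then $\tilde\theta=L\boxtimes\vartheta$ with $\vartheta\in K(B)$, and the map in question is
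\[
 z^i\times\beta\longmapsto c_{i+r+1}(\vartheta)\cup\beta .
\]
This formula has no denominators. However, it is globalized in \cite{U1} by replacing $BG=K(\Z,3)$ with $S^3$, which discards torsion at every prime. Nor can one simply integrate over projective bundles, because twisted vector bundles of positive finite rank exist only if $\eta_P$ is torsion. As far as we know, only the rational operation has been constructed so far; see \cite[\S2.5]{AJ} for a recent account.

We follow the conventions of \cite{U1}. The dual bundle $\breve\pi\colon\breve P\to B$ is $P$ with the inverse action, and it carries the dual orientation $\breve\theta$. Given bundles $\pi_i\colon P_i\to B$ with $P_3=P_1\otimes_GP_2$, the three maps $\kappa_i\colon P_1\times_BP_2\to P_i$ are principal bundles for the actions $(p_1,gp_2)$, $(gp_1,p_2)$ and $(g^{-1}p_1,gp_2)$. Orientations $\theta_i$ of $\pi_i$, of ranks $r_i$, determine orientations
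\begin{equation}\label{primes}
 \theta_1'=\kappa_2^*\theta_2+\kappa_3^*\theta_3,\qquad
 \theta_2'=\kappa_1^*\theta_1+\kappa_3^*\theta_3,\qquad
 \theta_3'=\kappa_1^*\breve\theta_1+\kappa_2^*\theta_2
\end{equation}
of $\kappa_1,\kappa_2,\kappa_3$. Finally, define $t_i\diamond\alpha$ by $\ell_P^*\alpha=\sum_iz^i\times(t_i\diamond\alpha)$.

\begin{thm}\label{thmR}
Let $R$ be any commutative ring. For each principal $G$-bundle $\pi\colon P\to B$ with an orientation $\theta$ of rank $r$ there is a homomorphism
\[
 \pi_!^\theta\colon H^*(P;R)\longrightarrow H^{*+2r+2}(B;R)
\]
with the following properties. It is uniquely determined by \textup{(a)}, \textup{(c)} and \textup{(e)}.
\begin{enumerate}
\item Naturality: $\pi_!^\theta$ commutes with pullback of oriented bundles.
\item Stability: $\pi_!^\theta$ commutes with the cross product by $[S^1]\in H^1(S^1)$.
\item Normalization: if $P=G\times B$, then $\pi_!^\theta(z^i\times1)=c_{i+r+1}(\vartheta)$.
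\item Euler class: for $R=\Z$, the class $\pi_!^\theta(1)$ lifts the rational characteristic class $c_{r+1}(\theta)$ of Atiyah--Segal \cite{AS}. Its image is $\pi_!^\theta(1)$ for every $R$.
\item Base-linearity: $\pi_!^\theta(\alpha\cup\pi^*\beta)=\pi_!^\theta(\alpha)\cup\beta$.
\item Push-pull formula: $\pi^*\pi_!^\theta(\alpha)=\sum_{i\geq0}(t_i\diamond\alpha)\cup c_{i+r+1}(\tilde\theta)$.
\item Duality: $\breve\pi_!^{\breve\theta}=(-1)^{r+1}\pi_!^\theta$.
\item Composition: $(\pi_2)_!^{\theta_2}(\kappa_2)_!^{\theta_2'}-(\pi_1)_!^{\theta_1}(\kappa_1)_!^{\theta_1'}=(-1)^{r_1}(\pi_3)_!^{\theta_3}(\kappa_3)_!^{\theta_3'}$.
\item $\pi_!^\theta(\alpha)\cup\eta_P=0$ for the integral class $\eta_P$.
\end{enumerate}
There is an adjoint operation $\pi^!_\theta\colon H_*(B;R)\to H_{*-2r-2}(P;R)$, which satisfies the homological forms of \textup{(a)}, \textup{(e)}, \textup{(g)} and \textup{(h)}.
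\end{thm}

Existence is proved in \S\ref{s3} and uniqueness in \S\ref{s44}. Existence follows from a statement without coefficients. Write $B^\xi$ for the Thom spectrum of a virtual bundle $\xi$.

\begin{thm}\label{thmS}
A representative of an orientation $\theta$ determines, for each virtual bundle $\xi$ on $B$, a \textbf{projective Euler map} of spectra
\[
 \tau_\pi^\theta\colon B^\xi\longrightarrow\Sigma^2P^{\tilde\theta+\pi^*\xi}.
\]
It is defined fiberwise over $B$, commutes with pullback, and has these properties.
\begin{enumerate}
\item $\tau_\pi^0\simeq0$. If $W$ is a twisted vector bundle, then $\tau_\pi^{\theta+W}$ is $\tau_\pi^\theta$ followed by the zero section of $W$.
\item If $B$ is a point, then $\tau_\pi^{-L}\colon\Sph\to\Sigma^2G^{-L}$ is the bottom cell, with its complex orientation.
\item Duality: $\tau_{\breve\pi}^{\breve\theta}\simeq-\tau_\pi^\theta$.
\item Composition: $\tau_{\kappa_2}^{\theta_2'}\tau_{\pi_2}^{\theta_2}\simeq\tau_{\kappa_1}^{\theta_1'}\tau_{\pi_1}^{\theta_1}+\tau_{\kappa_3}^{\theta_3'}\tau_{\pi_3}^{\theta_3}$.
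\end{enumerate}
In \textup{(c)} and \textup{(d)}, a complex bundle and its dual are identified as real bundles.
\end{thm}

We prove this in \S\ref{s2}, by applying the boundary map of the fiberwise Tate construction \cite{GM,Kl,NS} to an Euler class of $\theta$. The coherent Euler class of a virtual bundle in the Tate category is due to Carmeli--Luecke \cite[\S3]{CL}. Our proof of (d) imitates the reciprocity law for iterated residues along three lines in a plane.

Let $E$ be a homotopy commutative ring spectrum with a complex orientation, and let $u_\xi$ denote its Thom classes. Define a unit $\nu(\xi)$ of degree $0$ by $u_{\breve\xi}=\nu(\xi)u_\xi$. Then $\nu$ takes sums to products and $\nu(\breve\xi)=\nu(\xi)^{-1}$. In ordinary cohomology, $\nu(\xi)=(-1)^{\rk\xi}$.

\begin{thm}\label{thmE}
There are natural, stable, base-linear operations
\[
 \pi_!^\theta\colon E^*(P)\to E^{*+2r+2}(B),\qquad \pi^!_\theta\colon E_*(B)\to E_{*-2r-2}(P).
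\]
The first satisfies the following identities, and the second their homological forms:
\begin{gather}
 \breve\pi_!^{\breve\theta}(\alpha)=-\pi_!^\theta\bigl(\nu(\tilde\theta)\alpha\bigr),\label{Edual}\\
 (\pi_2)_!^{\theta_2}(\kappa_2)_!^{\theta_2'}(\alpha)-(\pi_1)_!^{\theta_1}(\kappa_1)_!^{\theta_1'}(\alpha)
 =(\pi_3)_!^{\theta_3}(\kappa_3)_!^{\theta_3'}\bigl(\nu(\kappa_1^*\tilde\theta_1)^{-1}\alpha\bigr).\label{Ecomp}
\end{gather}
If $P=G\times B$ with $B$ a finite complex, and $\vartheta=W-\CC^n$, then for $\alpha\in E^*(B)[[z]]$
\begin{equation}\label{Eres}
 \pi_!^\theta(\alpha)=\Res_{z=0}\ \alpha\,\frac{e(L\boxtimes W)}{z^n}\sum_{j\geq0}[\mathbb{CP}^j]z^j\,dz,
\end{equation}
where $e$ is the Euler class. If $E=KU$ or $E=MU$, then every natural stable operation satisfying \eqref{Eres} agrees with $\pi_!^\theta$ on all bundles over finite complexes.
\end{thm}

Formula \eqref{Eres} has the form of Quillen's formula for projective bundles \cite{Qu}. Theorem~\ref{thmE} is proved in \S\ref{s3} and \S\ref{s44}. Its last assertion is false for some other $E$; see Remark~\ref{remfail}.

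Next we classify operations. Let $F=\BU\times\{r\}$, with action $\ell_F\colon G\times F\to F$. A \emph{base-linear operation} of rank $r$ and degree $k$ is a family of homomorphisms $\Xi\colon H^*(P;R)\to H^{*+k}(B;R)$, defined for orientations of rank $r$, that satisfies Theorem~\ref{thmR}(a),(e). Its \emph{symbol} is the sequence of values $\xi_i=\Xi(z^i\times1)\in H^{2i+k}(F;R)$ on the trivial bundle over $F$ with the tautological orientation.

\begin{thm}\label{thmC}
Suppose that $R$ is $\Z$ or $\Z/n$, or else that $R$ is arbitrary, $k$ is even and $(r,k)\neq(0,4)$. Then the symbol is a bijection from base-linear operations of rank $r$ and degree $k$ to sequences $(\xi_i)_{i\geq0}$ with
\begin{equation}\label{inv}
 \ell_F^*\xi_i=\sum_{j=0}^i(-1)^j\binom ij\,z^j\times\xi_{i-j}.
\end{equation}
In particular, over $\Z$ and $\Z/n$ every base-linear operation of odd degree is zero.
\end{thm}

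We prove this in \S\ref{s4}. Over $\Q$, by contrast, there is an operation $\eta$ of rank $0$ and degree $3$ \cite[Theorem~1.4]{U1}. Finally, in \S\ref{s5} we extend \cite[Theorem~1.5]{U1}.

\begin{thm}\label{thmL}
Let $(M,\Phi)$ be a commutative H-space with $G$-action, orientations $\theta_{\alpha,\beta}$ of ranks $\chi(\alpha,\beta)$, and units $\epsilon_{\alpha,\beta}$ as in Assumption~\textup{\ref{ass}}. Give $x\in E_a(M_\alpha/G)$ the degree $|x|=a-2+\chi(\alpha,\alpha)$. For $y\in E_b(M_\beta/G)$ put
\[
 [x,y]=(-1)^{a\chi(\beta,\beta)}(\Phi/G)_*\bigl(\epsilon_{\alpha,\beta}\cap\pi^!_{\theta_{\alpha,\beta}}(x\times y)\bigr).
\]
This bracket on $E_*(M/G)$ has degree $0$, is graded skew-symmetric, and satisfies the graded Jacobi identity.
\end{thm}

For $E=HR$ one can take the signs used in \cite{U1}, so no additional data are needed. If the orientations are symmetrized Ext-complexes, then suitable units exist for every $E$ (Example~\ref{exunits}). Related constructions are the vertex $F$-algebra on $E_*(M)$ of Gross--Upmeier \cite{GU} and its associated Lie algebra \cite{U2}, which are built from the homology of $M$ rather than of $M/G$, and the brackets on operational K-homology of algebraic stacks of Liu \cite{Li} and Karpov--Moreira \cite{KM}.

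\section{The projective Euler map}\label{s2}

We set up the Tate construction in \S\ref{s21} and define $\tau_\pi^\theta$ in \S\ref{s22}. The composition law is proved in \S\ref{s23}.

\subsection*{Conventions}
Spaces have the homotopy type of CW complexes and are regarded as $\infty$-groupoids. The group $G$ acts on the $E_\infty$-monoid $\coprod_n\BU(n)$ by tensor product, and hence on its group completion $\BU\times\Z$. We write $\Sp^Y$ for the $\infty$-category of local systems of spectra on $Y$. The left and right adjoints of $f^*$ are $f_\sharp$ and $f_*$, and $\map$ denotes a mapping spectrum.

A principal $G$-bundle is a functor from $B$ to the $\infty$-groupoid $BG$ of $G$-torsors. We therefore work with one torsor at a time. In this section, a map or homotopy is \emph{natural} if it is functorial on the $\infty$-groupoid of torsors equipped with the relevant data. It can then be applied fiberwise to any bundle. Adjoints, cofibers, Ind-completions and group completions are functorial, so the constructions below are natural in this sense.

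\subsection{The Tate construction}\label{s21}

Let $Y$ be a $G^n$-torsor. Let $\cC(Y)\subset\Sp^Y$ consist of the local systems of finite spectra, and let $\cD(Y)=\operatorname{Ind}\cC(Y)$. This symmetric monoidal stable $\infty$-category has a compact unit $\one$, and its compact objects are dualizable. The inclusion of $\cC(Y)$ extends to a symmetric monoidal, colimit-preserving functor $X\mapsto|X|$ from $\cD(Y)$ to $\Sp^Y$. Pullback functors extend to $\cD$ in the same way. We often omit the symbol $\otimes$.

For $y\in Y$, the object $y_\sharp\Sph$ is a compact generator of $\Sp^Y$. Its stalks are $\Sigma^\infty_+\mathrm U(1)^n$, so it lies in $\cC(Y)$. Ind-completing the inclusion of the compact objects of $\Sp^Y$ in $\cC(Y)$ gives a fully faithful functor
\[
 I\colon\Sp^Y\longrightarrow\cD(Y),
\]
left adjoint to $|-|$. We call the objects in its image \emph{torsion}. They form a tensor ideal, since $y_\sharp\Sph\otimes X\simeq y_\sharp y^*X$ for $X\in\cC(Y)$. Put $\Gamma=\Gamma_Y=I\one$, and complete the counit to a cofiber sequence
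\begin{equation}\label{tate}
 \Gamma\longrightarrow\one\longrightarrow A\overset\partial\longrightarrow\Sigma\Gamma .
\end{equation}
The object $\Gamma X$ is torsion and $|\Gamma X|\simeq|X|$, so $\Gamma X\simeq I|X|$. In particular $\Gamma A=0$. Thus $A=A_Y$ is an idempotent commutative algebra, $\map(\Gamma X,AX')=0$ for all $X,X'$, and $X$ is torsion if and only if $AX=0$.

\begin{lem}\label{norm}
\begin{enumerate}
\item A self-equivalence of the functor $\colim_Y\colon\Sp^Y\to\Sp$ that is natural in the $G^n$-torsor $Y$ is naturally homotopic to $\pm\mathrm{id}$.
\item For $n=1$ there is a natural equivalence $\Nm\colon\map(\one,IN)\simeq\Sigma\colim_YN$.
\end{enumerate}
\end{lem}

\begin{proof}
A colimit-preserving functor $\Psi_Y\colon\Sp^Y\to\Sp$ is the same as the local system $y\mapsto\Psi_Y(y_\sharp\Sph)$ on $Y$. A natural family of such functors is therefore a local system on the space of pairs $(Y,y)$. This space is $EG^n$, which is contractible. So the $\infty$-category of natural families is equivalent to $\Sp$, with $\colim_Y$ corresponding to $\Sph$. This proves (a).

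The functor in (b) preserves colimits because $\one$ is compact. It corresponds to $\map(\one,y_\sharp\Sph)$. Atiyah duality for the circle gives $y_\sharp\Sph\simeq\Sigma y_*\Sph$, so this spectrum is $\Sigma\Sph$.
\end{proof}

\subsection{Construction and proof of Theorem~\ref{thmS}(a)--(c)}\label{s22}

For a $G$-torsor $Y$, consider the $E_\infty$-monoids
\[
 \mathcal V(Y)=\Map_G\bigl(Y,\textstyle\coprod_n\BU(n)\bigr),\qquad \mathcal K(Y)=\Map_G(Y,\BU\times\Z).
\]
Evaluation at a point shows that $\mathcal V(Y)\to\mathcal K(Y)$ is a group completion. Each $\theta\in\mathcal K(Y)$ has a spherical fibration $S^\theta\in\cC(Y)$, and $\theta\mapsto S^\theta$ is symmetric monoidal. On $\mathcal V(Y)$ the zero sections form a symmetric monoidal transformation $a_W\colon\one\to S^W$.

We now argue as in \cite[\S3.4]{CL}. After identifying $Y$ with $G$, every $W$ is a sum of copies of $L$. The circle bundle of $L$ is contractible, so there is a cofiber sequence
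\begin{equation}\label{euler}
 y_\sharp\Sph\longrightarrow\one\overset{a_L}\longrightarrow S^L .
\end{equation}
Hence every $A\otimes a_W$ is an equivalence. These equivalences form a nullhomotopy, on $\mathcal V(Y)$, of the $E_\infty$-map $\theta\mapsto AS^\theta$ from $\mathcal K(Y)$ to the Picard space of $A$-modules. The target is grouplike, so the nullhomotopy extends to $\mathcal K(Y)$, and the space of extensions is contractible. We obtain natural maps
\[
 e_\theta\colon\one\to AS^\theta,\qquad e_{\theta+\theta'}\simeq e_\theta\otimes e_{\theta'},
\]
where $e_W$ is induced by $a_W$. Complex conjugation $\mathcal V(Y)\simeq\mathcal V(\breve Y)$ changes neither $S^W$ nor $a_W$. By uniqueness of the extension, $S^{\breve\theta}\simeq S^\theta$ and $e_{\breve\theta}\simeq e_\theta$.

\begin{dfn}
Applying $\Nm$ to $\partial e_\theta\colon\one\to\Sigma\Gamma S^\theta\simeq\Sigma IS^\theta$ gives a natural map
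\[
 \tau^\theta\colon\Sph\longrightarrow\Sigma^2\colim_YS^\theta .
\]
For a bundle $\pi\colon P\to B$ with a $G$-map $\theta\colon P\to\BU\times\Z$, these form a map $\one\to\Sigma^2\pi_\sharp S^\theta$ in $\Sp^B$. Tensoring with $S^\xi$ and taking the colimit over $B$ defines $\tau_\pi^\theta$.
\end{dfn}

Compatibility with pullback is built in. We have $\partial e_0\simeq0$ by \eqref{tate}, and $e_{\theta+W}\simeq e_\theta\otimes a_W$. This proves Theorem~\ref{thmS}(a).

\begin{lem}
For $Y=G$, the map $\tau^{-L}$ generates $\pi_0(\Sigma^2G^{-L})\cong\Z$.
\end{lem}

\begin{proof}
The dual of \eqref{euler} is a cofiber sequence $S^{-L}\to\one\overset c\to y_*\Sph\overset\delta\to\Sigma S^{-L}$, and $c$ generates $\pi_0\map(\one,y_*\Sph)=\Z$. As $y_*\Sph$ is torsion, $\one$ is the pushout of $\Gamma\leftarrow\Gamma S^{-L}\to S^{-L}$. This gives a cofiber sequence
\[
 \Gamma S^{-L}\longrightarrow\one\xrightarrow{(e_{-L},\,c)}AS^{-L}\oplus y_*\Sph\xrightarrow{(\partial,\,I\delta)}\Sigma\Gamma S^{-L},
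\]
so $\partial e_{-L}=-I\delta\circ c$. The cofiber of $\Sigma\colim\delta$ is $\Sigma^2\Sigma^\infty_+G$, so this map is bijective on $\pi_0$. It therefore sends $\Nm(c)$ to a generator.
\end{proof}

We fix the sign of $\Nm$ so that Theorem~\ref{thmS}(b) holds.

For (c), observe that $Y$ and $\breve Y$ have the same category $\cD$ and the same sequence \eqref{tate}, and that $e_{\breve\theta}\simeq e_\theta$. By Lemma~\ref{norm}(a), the equivalences $\Nm$ for $Y$ and for $\breve Y$ differ by a universal sign $s$. Thus $\tau^{\breve\theta}\simeq s\tau^\theta$ naturally. For $\theta=-L$, both maps are the bottom cell, oriented by opposite complex structures on a line. Hence $s=-1$.

\subsection{Proof of Theorem~\ref{thmS}(d)}\label{s23}

Let $Y_1,Y_2$ be $G$-torsors, $Y_3=Y_1\otimes_GY_2$ and $Y=Y_1\times Y_2$, with the maps $\kappa_i\colon Y\to Y_i$. Throughout, $\{i,j,k\}=\{1,2,3\}$. Let \eqref{tate} refer to $Y$, and let
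\[
 \Gamma_i\longrightarrow\one\longrightarrow A_i\overset{\partial_i}\longrightarrow\Sigma\Gamma_i
\]
be the pullback to $Y$ of the corresponding sequence for $Y_i$.

The map $(\kappa_i,\kappa_j)\colon Y\to Y_i\times Y_j$ is an equivalence. So the tensor product of the pullbacks of the compact generators of $\Sp^{Y_i}$ and $\Sp^{Y_j}$ is $y_\sharp\Sph$. Hence $\Gamma_i\Gamma_j$ is torsion. Since $|\Gamma_i\Gamma_j|\simeq\one$ and $|A_i|=0$, we get
\begin{equation}\label{orth}
 \Gamma_i\Gamma_j\simeq\Gamma,\qquad \Gamma A_i=0,\qquad \Gamma_i\Gamma_jA=0,\qquad \Gamma_iA\simeq\Gamma_iA_jA_k .
\end{equation}
The last equivalence follows from the two identities before it.

\begin{lem}\label{recip}
The three composites
\[
 \rho_i\colon A_1A_2A_3\overset{\partial_i}\longrightarrow\Sigma\Gamma_iA_jA_k\simeq\Sigma\Gamma_iA\longrightarrow\Sigma A\overset{\Sigma\partial}\longrightarrow\Sigma^2\Gamma
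\]
satisfy $\rho_1+\rho_2+\rho_3\simeq0$, naturally in $Y_1$ and $Y_2$.
\end{lem}

\begin{proof}
Let $C$ be the cofiber of $\bigoplus_i\Gamma_iA\to A$. By \eqref{orth} we have $\Gamma_iC=0$ for each $i$, so $C\simeq A_1A_2A_3C\simeq A_1A_2A_3$. We obtain a cofiber sequence
\[
 \textstyle\bigoplus_i\Gamma_iA\longrightarrow A\longrightarrow A_1A_2A_3\overset d\longrightarrow\bigoplus_i\Sigma\Gamma_iA\longrightarrow\Sigma A .
\]
It maps to its tensor product with $A_jA_k$, which is the sequence $\Gamma_iA_jA_k\to A_jA_k\to A_1A_2A_3$. Therefore the $i$th component of $d$ is $\partial_i$. The last two arrows compose to zero. Compose with $\Sigma\partial$ to conclude.
\end{proof}

To identify $\rho_i$ with an iterated Euler map, we need a Fubini formula. For $y\in Y_i$ let $\iota_y\colon Y_y\to Y$ be the fiber of $\kappa_i$, which is a $G$-torsor. Then $\iota_y^*\Gamma_i\simeq\one$. The maps $\kappa_j\iota_y$ and $\kappa_k\iota_y$ are equivalences, so $\Gamma_j$, $\Gamma_k$ and $\Gamma\simeq\Gamma_i\Gamma_j$ all restrict to $\Gamma_{Y_y}$. Thus, for $N\in\Sp^Y$ and $N'\in\Sp^{Y_i}$, a map $h\colon\kappa_i^*IN'\to IN$ restricts to maps $N'(y)\to\map(\one,I\iota_y^*N)$. Applying $\Nm$ on each fiber gives a map $h^\flat\colon N'\to\Sigma(\kappa_i)_\sharp N$.

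\begin{lem}\label{fubini}
There is a natural equivalence $\Nm_i\colon\map(\one,IN)\simeq\Sigma^2\colim_YN$ such that, naturally in $h$ and in $f\colon\one\to IN'$,
\[
 \Nm_i(h\circ\kappa_i^*f)\simeq\Sigma\colim_{Y_i}(h^\flat)\circ\Nm(f).
\]
\end{lem}

\begin{proof}
The functor $\kappa_i^*\colon\cD(Y_i)\to\cD(Y)$ preserves compact objects, so its right adjoint $J$ preserves colimits. The projection formula $X'\otimes JX\simeq J(\kappa_i^*X'\otimes X)$ holds for dualizable $X'$, and hence for all $X'$. It gives $A_{Y_i}\otimes JIN\simeq J(A_i\otimes IN)=0$, so $JIN$ is torsion.

Base change gives $\kappa_i^*y_\sharp\Sph\simeq(\iota_y)_\sharp\one$. Hence restriction to $Y_y$ is an equivalence
\[
 |JX|(y)\simeq\map\bigl((\iota_y)_\sharp\one,X\bigr)\simeq\map(\one,\iota_y^*X).
\]
The last step holds for $X\in\cC(Y)$ by adjunction, and extends by filtered colimits. It follows that $JIN\simeq I\Sigma(\kappa_i)_\sharp N$, and that the adjoint of $h$ is $Ih^\flat$. Define $\Nm_i$ as the composite
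\[
 \map(\one,IN)\simeq\map(\one,JIN)\simeq\map\bigl(\one,I\Sigma(\kappa_i)_\sharp N\bigr)\overset{\Nm}\simeq\Sigma^2\colim_YN .
\]
The formula now follows from the naturality of $\Nm$.
\end{proof}

Now take $\theta_i\in\mathcal K(Y_i)$. Write $S_i=\kappa_i^*S^{\theta_i}$, $S=S_1S_2S_3$ and $e_i=\kappa_i^*e_{\theta_i}$, and put
\[
 e=e_1\otimes e_2\otimes e_3\colon\one\longrightarrow A_1A_2A_3S .
\]
Then $\rho_ie\colon\one\to\Sigma^2IS$ is the composite of $\partial_ie_i\colon\one\to\Sigma\Gamma_iS_i$ with the suspension of
\[
 h_i\colon\Gamma_iS_i\xrightarrow{e_j\otimes e_k}\Gamma_iA_jA_kS\simeq\Gamma_iAS\longrightarrow AS\overset\partial\longrightarrow\Sigma\Gamma S .
\]
On a fiber $Y_y$, the object $\Gamma_i$ becomes $\one$, and $A,A_j,A_k$ all become $A_{Y_y}$. The maps $e_\theta$ are multiplicative and invariant under conjugation, so $e_j\otimes e_k$ restricts to $e_{\theta_i'}$, with $\theta_i'$ as in \eqref{primes}. Hence $h_i^\flat$ is the fiberwise map $\tau^{\theta_i'}$ of $\kappa_i$, tensored with $S^{\theta_i}$. By Lemma~\ref{fubini}, $\Nm_i(\rho_ie)$ is
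\[
 T_i=\tau_{\kappa_i}^{\theta_i'}\tau_{\pi_i}^{\theta_i}\colon\Sph\longrightarrow\Sigma^4\colim_YS,
\]
up to a fixed permutation of the four suspension coordinates.

By Lemma~\ref{norm}(a), the three equivalences $\Nm_i$ agree up to universal signs. So Lemma~\ref{recip} yields a natural nullhomotopy of $s_1T_1+s_2T_2+s_3T_3$, where the signs $s_i$ do not depend on any of the data.

We find the signs from two examples with $Y_1=Y_2=G$, using Theorem~\ref{thmS}(a),(b). If $(\theta_1,\theta_2,\theta_3)=(-L,-L,0)$, then $T_3=0$, while $T_1=T_2$ is the complex oriented bottom cell, which has infinite order. So $s_1=-s_2$. If $(\theta_1,\theta_2,\theta_3)=(0,-L,-L)$, then $T_1=0$ and $T_2=T_3$ is the complex oriented bottom cell. So $s_3=-s_2$. Thus $T_2\simeq T_1+T_3$ naturally, and applying this fiberwise proves (d).\qed

\section{Projective Euler operations}\label{s3}

In this section we prove Theorems~\ref{thmR} and~\ref{thmE}, except for uniqueness.

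\subsection{Complex oriented theories}

\begin{dfn}
Using $\tau_\pi^\theta\colon\Sigma^\infty_+B\to\Sigma^2P^{\tilde\theta}$ and suppressing suspension isomorphisms, put
\[
 \pi_!^\theta(\alpha)=(\tau_\pi^\theta)^*(u_{\tilde\theta}\,\alpha),\qquad \pi^!_\theta(v)=u_{\tilde\theta}\cap(\tau_\pi^\theta)_*(v).
\]
\end{dfn}

These maps are adjoint for the Kronecker pairing. They are natural in the oriented bundle and in $E$. Naturality over $B\times[0,1]$ shows that they depend only on the class of $\theta$. Since $\tau_\pi^\theta$ is defined fiberwise, the map belonging to $P\times B'\to B\times B'$ is $\tau_\pi^\theta\wedge\mathrm{id}$. Hence both operations commute with cross products, and in particular they are stable. Naturality for the diagonal of $B$ then gives base-linearity, which in homology reads
\begin{equation}\label{caplin}
 \pi^!_\theta(\beta\cap v)=\pi^*\beta\cap\pi^!_\theta(v).
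\end{equation}

For the same reason, the Thom diagonals $B^\xi\to B_+\wedge B^\xi$ and $P^{\tilde\theta+\pi^*\xi}\to P^{\tilde\theta}\wedge B^\xi$ commute with $\tau_\pi^\theta$. So for complex $\xi$, the map $B^\xi\to\Sigma^2P^{\tilde\theta+\pi^*\xi}$ induces the same operations under the Thom isomorphisms. Now \eqref{Edual}, \eqref{Ecomp} and their homological forms follow from Theorem~\ref{thmS}(c),(d) and $u_{\breve\xi}=\nu(\xi)u_\xi$.

To prove \eqref{Eres}, put $\lambda_j=\pi_!^{-(j+1)L}(1)\in E^{-2j}(\mathrm{pt})$. By Theorem~\ref{thmS}(b), $\lambda_0=1$. Theorem~\ref{thmS}(a) gives
\[
 \pi_!^\theta(\alpha)=\pi_!^{-nL}\bigl(\alpha\,e(L\boxtimes W)\bigr),\qquad
 \pi_!^{-nL}(z^n\alpha)=0,\qquad \pi_!^{-nL}(z^i)=\lambda_{n-1-i}
\]
for $0\leq i<n$. By base-linearity, \eqref{Eres} holds with $\lambda_j$ in place of $[\mathbb{CP}^j]$.

It suffices to compute $\lambda_j$ for $MU$, and hence for $MU\otimes\Q$. This theory has a second orientation, coming from $H\Q$, with coordinate $x=\log z$. For that orientation the constants with $j>0$ vanish, since they come from $H^{-2j}(\mathrm{pt};\Q)$. The two Thom classes of $-(j+1)L$ differ by the factor $(x/z)^{j+1}$. Therefore
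\[
 \lambda_j=\Res\,(x/z)^{j+1}x^{-j-1}\,dx=\Res\,z^{-j-1}\log'(z)\,dz=[\mathbb{CP}^j],
\]
by Mishchenko's formula for the logarithm of the formal group law of $MU$.

\subsection{Ordinary cohomology}

Take $E=HR$. We have already proved Theorem~\ref{thmR}(a),(b),(e),(g),(h) and the homological statements. Since $e(L\boxtimes W)z^{-n}=\sum_jc_j(\vartheta)z^{r-j}$, formula \eqref{Eres} gives (c) over finite complexes. It then holds over $F$, which has finite skeleta, and hence in general.

Rational characteristic classes of even degree are determined by their values for the trivial twist \cite[Prop.~8.8]{AS}, so (c) implies (d). The action $\ell_P\colon G\times P\to P$ is a bundle map covering $\pi$, and it pulls $\theta$ back to the orientation with $\vartheta=\tilde\theta$. So (f) follows from (a), (c) and (e). Finally, (i) follows from (e) and $\pi^*\eta_P=0$.

\section{Uniqueness and classification}\label{s4}

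We show that an operation is determined by its values on trivial bundles. After recalling universal examples in \S\ref{s41}, we prove in \S\ref{s42} that the cochains on $G$ are, at each prime and up to a rational error, a telescope of free modules over the chains on $G$. This replaces the Wang sequence used in \cite{U1}. The consequences are drawn in \S\ref{s43} and \S\ref{s44}.

\subsection{Universal examples}\label{s41}

A \emph{stable operation} of rank $r$ and degree $k$ is a natural family of homomorphisms $\Xi\colon E^*(P)\to E^{*+k}(B)$ that commutes with the cross product by $[S^1]$. Base-linear operations are stable. We represent stable operations as in \cite[\S\S2.1--2.2]{U1}.

Let $N(E)=\map(\Sigma^\infty_+G,E)$, with $G$ acting by translation, and let $N_m=\Omega^\infty\Sigma^mN(E)$. Classes in $E^m(P)$ are homotopy classes of $G$-maps $P\to N_m$. So the homotopy orbit space $X_m=(F\times N_m)_{hG}$ carries a universal triple $(P,\theta,\alpha_m)$. Its bundle is trivial over $F\times N_m$. Put
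\[
 Z_m=F_+\wedge N_m,\qquad Z=F_+\wedge N(E)=\colim_m\Sigma^{-m}\Sigma^\infty Z_m .
\]
The pointed orbit space $(Z_m)_{hG}$ is the cofiber of the zero section $F_{hG}\to X_m$, and this section has a retraction. Since $\Xi(0)=0$, the class $\Xi(\alpha_m)$ comes from a unique reduced class on $(Z_m)_{hG}$. Stability says that these classes are compatible as $m$ varies. By the Milnor sequence, they are the restrictions of some class
\[
 x_\Xi\in E^k(Z_{hG}).
\]
We will compare $x_\Xi$ with its pullback along $Z\to Z_{hG}$.

\subsection{A technical result}\label{s42}

By a $G$-spectrum we mean an object of $\Sp^{BG}$. Call a $G$-spectrum $N$ \emph{quasi-induced} if
\[
 \pi_*(X\wedge N)\longrightarrow\pi_*\bigl((X\wedge N)_{hG}\bigr)
\]
is surjective for every $G$-spectrum $X$. Induced spectra $G_+\wedge N'$ are quasi-induced, because $X\wedge G_+\wedge N'$ is again induced. Sequential colimits of quasi-induced spectra are quasi-induced.

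The Pontryagin ring $H_*(G;\Z)\subset\Q[t]$ has the basis $t_i=t^i/i!$. It acts on $\pi_*N(H\Z)=\Z[z]$ by $t_iz^n=\binom niz^{n-i}$. Fix a prime $p$ and let $\Lambda=H\Z_{(p)}\wedge G_+$.

\begin{lem}\label{telescope}
There is a cofiber sequence of $\Lambda$-modules
\begin{equation}\label{tel}
 \Sigma^2\Lambda_\Q\longrightarrow\cT\longrightarrow N(H\Z_{(p)})
\end{equation}
in which $\cT$ is a sequential colimit of even shifts of $\Lambda$. On rational homotopy, the first map is the inclusion $t\Q[t]\subset\Q[t^{\pm1}]$.
\end{lem}

\begin{proof}
In $\Q[t^{\pm1}]$ put $y_n=n!\,t^{-n}$ for $n\geq0$. Then
\[
 t_iy_n=\binom niy_{n-i}\quad(i\leq n),\qquad t_{n+l}\,y_n=\frac{t^l}{(n+1)\cdots(n+l)}\quad(l\geq1).
\]
If $n=p^j-1$, then the binomial coefficients are congruent to $\pm1$ modulo $p$, and the denominators are divisible by $p^j$. Hence the free modules $\pi_*\Lambda\cdot y_{p^j-1}$ increase with $j$, and their union is $t\Q[t]\oplus\bigoplus_n\Z_{(p)}y_n$. The quotient of this union by $t\Q[t]$ is isomorphic to $\Z_{(p)}[z]$ via $y_n\mapsto z^n$.

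Realize the inclusions by maps of free $\Lambda$-modules, and let $\cT$ be the telescope. The classes $z^{p^j-1}$ define maps from its terms to $N(H\Z_{(p)})$ that are compatible up to homotopy, and so extend to $\cT$. The fiber has homotopy $t\Q[t]$. It is therefore rational and free over $\Lambda_\Q$ on the class $t$.
\end{proof}

For a $\Lambda$-module $N$ write $N_R=HR\wedge_{H\Z}N$. Then $N(H\Z_{(p)})_R$ is the $p$-localization of $N(HR)$, and $\cT_R$ is quasi-induced.

\begin{prop}\label{modq}
If $E$ is $HR$, $KU$ or $MU$, and $q$ is a power of $p$, then $N(E)/q$ is quasi-induced.
\end{prop}

\begin{proof}
By \eqref{tel}, $N(HR)/q\simeq\cT_R/q$ is a sequential colimit of induced spectra. The other two cases are proved in Appendix~\ref{app}.
\end{proof}

\begin{prop}\label{surj}
Let $E=HR$. Then $H_j(Z;\Z)\to H_j(Z_{hG};\Z)$ is surjective unless $(r,j)=(0,3)$.
\end{prop}

\begin{proof}
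We first find the $t$-power torsion in $H_*(F;\Q)$. The primitive class $t$ acts on $H_*(\BU\times\Z;\Q)=\Q[b_0^{\pm1},b_1,b_2,\dots]$ as the derivation with $tb_i=(i+1)b_{i+1}$. Let $f$ be non-constant, and let $b_n$ be the last variable in $f$. Then the coefficient of $b_{n+1}$ in $tf$ is $(n+1)\partial f/\partial b_n\neq0$. So the kernel of $t$ consists of the constants, which have rank $0$ and degree $0$. As $t$ raises degree, the same is true of the $t$-power torsion.

It suffices to prove surjectivity after localizing at each prime $p$. For a $\Lambda$-module $N$ put $h_j(N)=H_j((F_+\wedge N_R)_{hG};\Z)$. From \eqref{tel} we get an exact sequence
\[
 h_j(\cT)\longrightarrow H_j(Z_{hG};\Z)_{(p)}\longrightarrow h_{j-1}(\Sigma^2\Lambda_\Q)\longrightarrow h_{j-1}(\cT).
\]
The third group is the rational vector space $H_{j-3}(F;R\otimes\Q)$. Up to a shift, the rationalization of the last map is the localization map
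\[
 H_*(F;R\otimes\Q)\longrightarrow H_*(F;R\otimes\Q)[t^{-1}].
\]
So if $(r,j)\neq(0,3)$, the last map is injective and the first is surjective. Since $\cT_R$ is quasi-induced, every class in $h_j(\cT)$ lifts to $H_j(F_+\wedge\cT_R;\Z)$. This group maps compatibly to $H_j(Z;\Z)_{(p)}$.
\end{proof}

\subsection{Detection on trivial bundles}\label{s43}

\begin{thm}\label{rigid}
Let $\Xi$ be a stable operation of rank $r$ and degree $k$ that vanishes on all trivial bundles over finite complexes.
\begin{enumerate}
\item If $E=HR$, $k$ is even, $(r,k)\neq(0,4)$, and $\Xi$ vanishes on all trivial bundles, then $\Xi=0$.
\item If $E=KU$ or $MU$, then $\Xi$ vanishes on all bundles over finite complexes.
\item If $E=H\Z$ or $H\Z/n$, then $\Xi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Forgetting the action, $Z\simeq\bigvee_{i\geq0}F_+\wedge\Sigma^{-2i}HR$. By the Freudenthal theorem, a class of degree $k$ on the $i$th summand is detected on $F_+\wedge K(R,m-2i)$ for large $m$, and hence on $Z_m$. By hypothesis $x_\Xi$ vanishes on $F\times N_m$, so also on its stable retract $Z_m$. Thus $x_\Xi$ vanishes on $Z$. It remains to show that $H^k(Z_{hG};R)\to H^k(Z;R)$ is injective.

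By Proposition~\ref{surj}, $Z\to Z_{hG}$ is surjective on integral homology in degrees $k$ and $k-1$. The groups $\pi_j(H\Z\wedge H\Z)$ with $j>0$ are finite of squarefree exponent (Cartan; see \cite{Ko}). By universal coefficients, $H_j(HR;\Z)$ has squarefree exponent for $j>0$. As $H_*(F;\Z)$ is free and even, and $k-1$ is odd, $H_{k-1}(Z;\Z)$ is a direct sum of groups of prime order. The surjection in degree $k-1$ therefore splits. So the induced maps on $\Hom(H_k,R)$ and on $\Ext(H_{k-1},R)$ are both injective, which proves the claim.

(b), (c) Let $B$ be finite and suppose that $\Xi(\alpha)\neq0$ for some $\alpha\in E^m(P)$. The group $E^{m+k}(B)$ is finitely generated. So there is a character $\phi\colon E^{m+k}(B)\to\Q/\Z$, of prime power order $q$, with $\phi(\Xi(\alpha))\neq0$. Let $E^\vee$ be the Brown--Comenetz dual of $E$. As $B$ is finite, $\phi$ is an element of $E^\vee_{m+k}(B)$. The classifying map $B\to X_m$ sends it to a class $\bar\phi\in E^\vee_k(Z_{hG})$ with $q\bar\phi=0$ and $\langle x_\Xi,\bar\phi\rangle\neq0$.

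The class $\bar\phi$ is the Bockstein of a class in $E^\vee_{k+1}(Z_{hG}/q)$. That class lifts to $E^\vee_{k+1}(Z/q)$, by Proposition~\ref{modq} with $X=E^\vee\wedge F_+$. Hence $\bar\phi$ lifts to $E_k^\vee(Z)$. Homology commutes with filtered colimits, so $\bar\phi$ comes from a finite complex mapping to some $F\times N_{m'}$. The class $x_\Xi$ vanishes on that complex by hypothesis, which is a contradiction.

In case (c), each component of $X_m$ is equivalent to a complex with finite skeleta, since this holds for $BG$, $F$ and the components of $N_m=\prod_iK(R,m-2i)$. The class $\Xi(\alpha_m)$ vanishes on these skeleta, so it is zero.
\end{proof}

\subsection{Proof of uniqueness and of Theorem~\ref{thmC}}\label{s44}

We have $H^*(G\times B;R)=H^*(B;R)[z]$, so the symbol of a base-linear operation determines it on all trivial bundles. Theorem~\ref{rigid}(a),(c) now gives injectivity in Theorem~\ref{thmC}. As $(r,2r+2)\neq(0,4)$, it also gives uniqueness in Theorem~\ref{thmR}. The last assertion of Theorem~\ref{thmE} follows from Theorem~\ref{rigid}(b).

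To see that symbols satisfy \eqref{inv}, consider the trivial bundle over $G\times F$ and its automorphism $(g,h,f)\mapsto(gh,h,f)$. This pulls the orientation $(g,h,f)\mapsto gf$ back to $(g,h,f)\mapsto ghf$. It pulls $z_g-z_h$ back to $z_g$, where $z_g,z_h$ are the generators of the two factors $G$. By naturality, $\ell_F^*\xi_i$ is the value of $\Xi$ on $(z_g-z_h)^i$ for the first orientation. Expanding by base-linearity gives \eqref{inv}.

Conversely, let $(\xi_i)$ satisfy \eqref{inv}. We may assume that $k$ is even, since otherwise all $\xi_i$ vanish. Let $H_*(G)$ act on $H_*(F)$ from the right through the inversion of $G$, so that $vt_j=(-1)^jt_jv$. Then \eqref{inv} says that $v\otimes z^i\mapsto\langle\xi_i,v\rangle$ defines a homomorphism
\begin{equation}\label{bal}
 \bigl(H_*(F)\otimes_{H_*(G)}\Z[z]\bigr)_k\longrightarrow R .
\end{equation}

Let $D=(F_+\wedge N(H\Z))_{hG}$. We claim that the source of \eqref{bal} is $\pi_kD$. For every $H\Z\wedge G_+$-module $N$ there is a natural map
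\[
 H_*(F)\otimes_{H_*(G)}\pi_*N\longrightarrow\pi_*\bigl((F_+\wedge N)_{hG}\bigr).
\]
It is bijective for $\Lambda$ and commutes with sequential colimits. So it is bijective for $\cT$ and for $\Sigma^2\Lambda_\Q$, and in these cases both sides are even. By \eqref{tel} and right exactness, it is bijective in even degrees for $N(H\Z_{(p)})$. This holds for every $p$, which proves the claim.

We can therefore realize \eqref{bal} by an $H\Z$-linear map $D\to\Sigma^kHR$, and extend scalars to $HR\wedge_{H\Z}D$. This spectrum is the colimit over $F_{hG}$ of the local system $\pi_*HR$ of fiberwise cochains of the universal oriented bundle. By adjunction we get a map of local systems of $HR$-modules $\pi_*HR\to\Sigma^kHR$. Pull it back along $B\to F_{hG}$ and take sections. The result is a natural, $H^*(B;R)$-linear map $H^*(P;R)\to H^{*+k}(B;R)$, whose symbol is $(\xi_i)$ by construction.\qed

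\begin{rem}
The classes $\xi_i=(-1)^ii!\ch_i$ are integral and satisfy \eqref{inv}. So the projective rank operation $s_\theta^*$ of \cite[Theorem~1.2]{U1} also exists uniquely over every $R$. Over $\Q$, the operations $\pi_!^\theta$ and $s_\theta^*$ generate all even operations under sums and precomposition \cite[Theorem~1.4]{U1}. This fails over $\Z$ for every $r\geq2$. Indeed, over a point $\pi_!^\theta=0$ and $s_\theta^*$ takes values in $r\Z$, whereas $\pi_!^{-\theta}(z^{r-1})=1$.
\end{rem}

\begin{rem}\label{remfail}
Let $E=H\Q\vee\Sigma H\Q$ be the square-zero extension. Upmeier's operation $\eta$ of degree $3$, viewed as a map from the first summand to the second, is a stable operation in $E$-cohomology of rank $0$ and degree $2$. It vanishes on trivial bundles. It is non-zero over some finite complex, because rational cohomology classes are detected on finite complexes. So the uniqueness in Theorem~\ref{thmE} does not hold for all $E$.
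\end{rem}

\section{Homological Lie brackets on moduli spaces}\label{s5}

\begin{ass}\label{ass}
Let $M\to M/G$ be a principal $G$-bundle. For $\alpha,\beta,\gamma\in\pi_0(M)$ put
\[
 B_\alpha=M_\alpha/G,\qquad P_{\alpha,\beta}=(M_\alpha\times M_\beta)/G,\qquad P_{\alpha,\beta,\gamma}=(M_\alpha\times M_\beta\times M_\gamma)/G,
\]
using diagonal actions. The action on the first factor makes $P_{\alpha,\beta}\to B_\alpha\times B_\beta$ a principal bundle, and exchanging the factors identifies $P_{\beta,\alpha}$ with $\breve P_{\alpha,\beta}$. We suppress the evident pullbacks and assume the following.
\begin{enumerate}
\item $\Phi\colon M\times M\to M$ is equivariant for the diagonal action, and is associative and commutative up to equivariant homotopy. It induces the addition on $\pi_0(M)$.
\item There are orientations $\theta_{\alpha,\beta}$ of $P_{\alpha,\beta}$ with $\theta_{\beta,\alpha}=\breve\theta_{\alpha,\beta}$. On the principal bundle $P_{\alpha,\beta,\gamma}\to P_{\alpha,\beta}\times B_\gamma$, where $G$ acts on the first two factors, they satisfy $\theta_{\alpha+\beta,\gamma}=\theta_{\alpha,\gamma}+\theta_{\beta,\gamma}$. Thus $\chi(\alpha,\beta)=\rk\theta_{\alpha,\beta}$ is symmetric and biadditive.
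\item There are units $\epsilon_{\alpha,\beta}\in E^0(P_{\alpha,\beta})$ such that
\begin{align}
 \epsilon_{\beta,\alpha}\,\nu(\tilde\theta_{\alpha,\beta})&=(-1)^{\chi(\alpha,\alpha)\chi(\beta,\beta)}\epsilon_{\alpha,\beta}&&\text{on }P_{\alpha,\beta},\label{epsS}\\
 \epsilon_{\alpha,\beta}\,\epsilon_{\alpha+\beta,\gamma}&=\epsilon_{\beta,\gamma}\,\epsilon_{\alpha,\beta+\gamma}&&\text{on }P_{\alpha,\beta,\gamma}.\label{epsC}
\end{align}
\end{enumerate}
\end{ass}

\begin{ex}\label{exunits}
(a) For $E=HR$ and $\epsilon_{\alpha,\beta}=\pm1$, this is \cite[Assumption~4.1]{U1}. We have only made explicit that the homotopies are equivariant, which is needed to pass to $M/G$. Our grading has the same parity as the one stated in \cite{U1}.

(b) Suppose that $\theta_{\alpha,\beta}=\mathcal E_{\alpha,\beta}+\breve{\mathcal E}_{\beta,\alpha}$, where the orientations $\mathcal E_{\alpha,\beta}$ are additive in each variable, as Ext-complexes are. Then $\chi(\alpha,\alpha)$ is even, and $\epsilon_{\alpha,\beta}=\nu(\tilde{\mathcal E}_{\alpha,\beta})$ satisfies \eqref{epsS} and \eqref{epsC} for every $E$.
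\end{ex}

\subsection{Proof of Theorem~\ref{thmL}}

Let $x\in E_a(B_\alpha)$, $y\in E_b(B_\beta)$ and $w\in E_*(B_\gamma)$. Write $\bar\alpha$ for $\chi(\alpha,\alpha)$ modulo $2$, which is additive in $\alpha$. Let $\{x,y\}=(-1)^{a\bar\beta}[x,y]$. This class has homological degree $a+b-2\chi(\alpha,\beta)-2$, so $|[x,y]|=|x|+|y|$.

The homological form of \eqref{Edual} is $\breve\pi^!_{\breve\theta}(v)=-\nu(\tilde\theta)\cap\pi^!_\theta(v)$. With naturality, the commutativity of $\Phi$ and \eqref{epsS}, it gives
\begin{align*}
 \{y,x\}&=-(-1)^{ab}(\Phi/G)_*\bigl(\epsilon_{\beta,\alpha}\nu(\tilde\theta_{\alpha,\beta})\cap\pi^!_{\theta_{\alpha,\beta}}(x\times y)\bigr)\\
 &=-(-1)^{ab+\bar\alpha\bar\beta}\{x,y\}.
\end{align*}
Since $|x||y|\equiv ab+a\bar\beta+b\bar\alpha+\bar\alpha\bar\beta$ modulo $2$, this says $[y,x]=-(-1)^{|x||y|}[x,y]$.

For the Jacobi identity, let $P_1,P_2,P_3$ be the pullbacks of $P_{\alpha,\beta},P_{\beta,\gamma},P_{\alpha,\gamma}$ to $B=B_\alpha\times B_\beta\times B_\gamma$, with the orientations $\theta_1=\theta_{\alpha,\beta}$, $\theta_2=\theta_{\beta,\gamma}$, $\theta_3=\theta_{\alpha,\gamma}$. Then $P_1\times_BP_2=P_{\alpha,\beta,\gamma}$, and $[m_\alpha,m_\beta]\otimes[m_\beta,m_\gamma]\mapsto[m_\alpha,m_\gamma]$ identifies $P_1\otimes_GP_2$ with $P_3$. The principal actions of $\kappa_1,\kappa_2,\kappa_3$ are
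\[
 [gm_\alpha,gm_\beta,m_\gamma],\qquad[gm_\alpha,m_\beta,m_\gamma],\qquad[m_\alpha,gm_\beta,m_\gamma].
\]
So $\Phi$ identifies these bundles with the pullbacks of $P_{\alpha+\beta,\gamma}$, $P_{\alpha,\beta+\gamma}$ and $P_{\beta,\alpha+\gamma}$. By Assumption~\ref{ass}(b) and its dual, the pullback orientations are $\theta_1',\theta_2',\theta_3'$.

Put $v_i=(\kappa_i)^!_{\theta_i'}(\pi_i)^!_{\theta_i}(x\times y\times w)$. Let $\Psi\colon P_{\alpha,\beta,\gamma}\to B_{\alpha+\beta+\gamma}$ be the triple product, and let $\epsilon$ be the common value in \eqref{epsC}. By naturality, compatibility with cross products and \eqref{caplin},
\begin{gather*}
 \{\{x,y\},w\}=\Psi_*(\epsilon\cap v_1),\qquad\{x,\{y,w\}\}=\Psi_*(\epsilon\cap v_2),\\
 \{y,\{x,w\}\}=(-1)^{ab}\Psi_*(\epsilon_{\alpha,\gamma}\epsilon_{\beta,\alpha+\gamma}\cap v_3).
\end{gather*}
Equations \eqref{epsC} and \eqref{epsS} give
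\[
 \epsilon_{\alpha,\gamma}\epsilon_{\beta,\alpha+\gamma}=\epsilon_{\beta,\alpha}\epsilon_{\alpha+\beta,\gamma}=(-1)^{\bar\alpha\bar\beta}\nu(\tilde\theta_1)^{-1}\epsilon .
\]
The homological form of \eqref{Ecomp} is $v_2-v_1=\nu(\tilde\theta_1)^{-1}\cap v_3$. Hence
\[
 \{x,\{y,w\}\}-\{\{x,y\},w\}=(-1)^{ab+\bar\alpha\bar\beta}\{y,\{x,w\}\}.
\]
Multiplying by $(-1)^{a\bar\beta+a\bar\gamma+b\bar\gamma}$, we obtain the Jacobi identity in the form
$[x,[y,w]]-[[x,y],w]=(-1)^{|x||y|}[y,[x,w]]$.\qed

\begin{rem}
Over $\Z$ one cannot also require $[x,x]=0$ for even $x$. Take a free $G$-space equivalent to $\coprod_{n\geq1}\BU(n)\times B\mathrm O$, where $G$ acts on the first factor and $\Phi$ is the direct sum. Let $\theta_{m,n}=-V_m\boxtimes V_n^*$ for the universal bundles $V_n$, and let $\epsilon_{m,n}=1$. The generator $x$ of $H_1(B_1;\Z)=H_1(B\mathrm O;\Z)$ has $|x|=-2$. By Theorem~\ref{thmS}(b), $[x,x]$ projects to the Pontryagin square of $x$ in $H_2(B\mathrm O;\Z)$. This is non-zero, because $H_*(B\mathrm O;\Z/2)$ is a polynomial ring.
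\end{rem}

\appendix
\section{A flatness lemma}\label{app}

We prove Proposition~\ref{modq} for $E=KU$ and $E=MU$. The quotient $E/q$ admits the structure of an $A_\infty$ $E$-algebra \cite[\S3]{An}. So $N=N(E)/q=N(E/q)$ is a module over the ring spectrum $\Lambda=E/q\wedge G_+$. The ring $\Lambda_*=E_*(G)/q$ is free over $E_*/q$ on classes $\beta_i$ dual to $z^i$. It acts on $N_*=(E_*/q)[[z]]$ by
\[
 f(z+_Ew)=\sum\nolimits_i(\beta_if)(z)\,w^i,
\]
where $+_E$ is the formal group law. All rings and modules here are graded.

\begin{lem}
$N_*$ is flat over $\Lambda_*$.
\end{lem}

\begin{proof}
Both are flat over $\Z/q$ and $p$ is nilpotent, so by the local criterion for flatness we may assume $q=p$. Let $\Bbbk=E_*/p$ and $n=p^j$. Then $(z+_Ew)^n\equiv z^n$ modulo $w^n$. It follows that $\beta_0,\dots,\beta_{n-1}$ span a subalgebra $\Lambda^{(j)}$ of $\Lambda_*$, and that this subalgebra acts $\Bbbk[[z^n]]$-linearly. For $i<n$ we have
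\[
 \beta_iz^{n-1}=\binom{n-1}iz^{n-1-i}+\text{higher powers of }z,
\]
and the leading coefficient is $(-1)^i$. These $n$ elements are therefore a basis of $\Bbbk[[z]]$ over $\Bbbk[[z^n]]$. Hence $N_*\cong\Lambda^{(j)}\otimes_\Bbbk\Bbbk[[z^n]]$ as a $\Lambda^{(j)}$-module.

The ring $\Bbbk$ is a graded field or a polynomial ring over $\mathbb F_p$, so it is coherent. Products of flat $\Bbbk$-modules are then flat \cite{Ch}, and in particular $\Bbbk[[z^n]]$ is flat. Thus $N_*$ is flat over each $\Lambda^{(j)}$, and hence over their union $\Lambda_*$.
\end{proof}

For a $G$-spectrum $X$ we have $(X\wedge N)_{hG}\simeq(X\wedge E/q)\wedge_\Lambda N$. By the lemma, the K\"unneth spectral sequence \cite[IV.4.1]{EKMM} collapses, and the homotopy of this spectrum is $\pi_*(X\wedge E/q)\otimes_{\Lambda_*}N_*$. Every elementary tensor lifts to the homotopy of $(X\wedge E/q)\wedge_{E/q}N\simeq X\wedge N$. So $N$ is quasi-induced.\qed

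\end{document}
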